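# The James map on iterated cobar constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess, Parent and Scott proved that the isomorphism $T\tilde C(K)\cong\Omega C(EK)$ preserves diagonals. We prove that it preserves every cooperation of the Barratt–Eccles operad. We then extend the result to the $n$-fold cobar construction on an $n$-fold suspension, using a resolution of that operad. For $n\ge2$, a natural strict bialgebra structure compatible with the James map up to homotopy exists if and only if the ground ring is a $\mathbb Q$-algebra. We also show that Baues's double cobar construction has no natural, geometrically correct bialgebra structure over $\mathbb Z$ or in positive characteristic.

## 1. Introduction

### Notation

Fix a commutative ring $k$. Write $C(K)$ and $\tilde C(K)$ for normalized and reduced chains. A simplicial set is *$r$-reduced* if it has one simplex in each dimension $\le r$, and *reduced* if it is $0$-reduced. A *bialgebra* is a dg algebra with a coassociative, counital diagonal that is a map of dg algebras. The cobar differential is
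$$d[c]=-[dc]+\sum(-1)^{|c'|}[c'][c''],\qquad \bar\Delta c=\sum c'\otimes c''.$$

Let $EK$ be the simplicial suspension. Its simplex $(1,x)$ is the cone on $x$ with apex $0$ and with the face $d_0$ collapsed, so $\tilde C(EK)=s\tilde C(K)$.

For a complex $V$, define cocommutative dg coalgebras
$$M^0(V)=k\oplus V,\qquad M^n(V)=\Omega M^{n-1}(sV),$$
by declaring $V$, and then the cobar generators, primitive. We use this *primitive diagonal* to form the next stage; otherwise $M^n(V)$ is regarded only as a dg algebra. It is graded by the number of *letters* from $V$.

Put $M^n(K)=M^n(\tilde CK)$. This is the $n$-fold cobar construction on $C(E^nK)$. The *James map*
$$\alpha:C(K)=k\oplus\tilde C(K)\longrightarrow M^n(K)$$
is the inclusion of the part with at most one letter.

Let $\mathcal E$ be the Barratt–Eccles operad in arities $\ge1$. It is a Hopf operad under the Alexander–Whitney diagonal, and it coacts naturally on $C(K)$ [BF]. Let $\mathcal P\to\mathcal E$ be its Boardman–Vogt resolution. For a Hopf operad $\mathcal O$, an *$\mathcal O$-bialgebra* is a monoid in $\mathcal O$-coalgebras. For example, $T\tilde C(K)=TC(K)/(\text{base vertex}-1)$ is an $\mathcal E$-bialgebra. So is the cubical singular chain algebra $Q(J)$ of a topological monoid $J$ (§2.3).

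### Previous results

Hess, Parent and Scott [HPS] proved that $\alpha$ induces an isomorphism of bialgebras $T\tilde C(K)\cong\Omega C(EK)$, where the target has Baues's diagonal [Ba]. It follows that $M^2(K)$ is Baues's double cobar construction $\Omega\Omega C(E^2K)$. Their companion result, that Szczarba's map is comultiplicative, was extended beyond suspensions by Franz [Fz]; see also [MRZ].

Fresse [F1] made the bar construction on cochains a Hopf algebra over $\mathcal E$. Medina-Mardones and Rivera [MR] proved that Adams's map preserves multiplicative $E_\infty$-coalgebra structures, for a different operad. Kaufmann and Medina-Mardones [KM] proved that the Cartan–Serre map respects an $E_\infty$-suboperad of that operad.

Milgram [Mi] identified $M^n(K)$ with the cellular chain algebra of a model $J_n|K|$ of $\Omega^n\Sigma^n|K|$. Iteration of the bar or cobar construction up to coherent homotopy is treated in [Sm, F2, F3].

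Strict iteration has stopped at Baues's $\Omega\Omega C(X)$. Smirnov [Sv] records that no suitable coalgebra structure on it is known. The diagonal of Saneblidze and Umble [SU] is not coassociative; see [KS]. Markl and Shnider [MS] proved a nonexistence theorem for the related problem on associahedra. I know of no earlier result excluding all natural bialgebra structures on the double cobar construction.

### New results

**Theorem A.** *For reduced $X$, give $\Omega C(X)$ the natural $\mathcal E$-bialgebra structure of Proposition 2.2, which extends Baues's diagonal. For every pointed simplicial set $K$, the James map induces an isomorphism of $\mathcal E$-bialgebras*
$$T\tilde C(K)\cong\Omega C(EK).$$
*There is also a natural quasi-isomorphism of $\mathcal E$-bialgebras $\Omega C(EK)\to Q(J_1|K|)$, where $J_1$ is the James construction.*

The main theorem of [HPS] is the part of this isomorphism in arity two and degree zero.

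**Theorem B.** *For every $n\ge1$ and reduced $K$, the dg algebra $M^n(K)$ has a natural $\mathcal P$-bialgebra structure for which $\alpha$ commutes strictly with all cooperations. There are natural quasi-isomorphisms of $\mathcal P$-bialgebras*
$$M^n(K)\longrightarrow Z(K)\longleftarrow Q(J_n|K|)$$
*compatible with the maps from $C(K)$.*

The diagonal in Theorem B is coassociative up to coherent homotopy. The next theorem determines when a strict bialgebra structure exists.

**Theorem C.** *Let $n\ge2$ and $r\ge0$. The following are equivalent.*

1. *The dg algebras $M^n(K)$, for $r$-reduced $K$, admit natural bialgebra diagonals $\psi$ such that $\psi\alpha$ is chain homotopic to $(\alpha\otimes\alpha)\Delta$ for each $K$.*
2. *The ring $k$ is a $\mathbb Q$-algebra.*

The homotopies need not be natural, and no formula or cellularity condition is imposed on $\psi$. Thus, over $\mathbb Z$, the strict theorem of [HPS] holds exactly for $n=1$, while the coherent theorem holds for all $n$.

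**Corollary D.** *Let $k$ be a field of positive characteristic and let $r\ge2$. Baues's dg algebra $\Omega\Omega C(X)$ has no bialgebra structure, natural in $r$-reduced $X$, that induces the usual coproduct on $H_*(\Omega^2|X|;k)$. Hence over $\mathbb Z$ it has no natural bialgebra diagonal chain homotopic to the geometric diagonal.*

The proof of Theorem B adapts standard transfer methods. The main new argument is the obstruction in §§4–5.

## 2. Proof of Theorem A

### 2.1. Cones

Let $I=C(\Delta^1)$, with basis $\mathbf 0,\mathbf 1,e$ and $de=\mathbf 1-\mathbf 0$. For a face $y$ of $\Delta^m$, let $y^+$ be obtained by adding $1$ to each vertex. Define a chain map $\kappa:I\otimes C(\Delta^m)\to C(\Delta^{m+1})$ by
$$\kappa(\mathbf 0\otimes y)=\epsilon(y)[0],\qquad \kappa(\mathbf 1\otimes y)=y^+,\qquad \kappa(e\otimes y)=0*y^+,$$
where $0*$ prepends the vertex $0$.

**Lemma 2.1.** *The map $\kappa$ is a map of $\mathcal E$-coalgebras.*

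*Proof.* We use the method of preferred contractions; compare [BrM, KM]. Fix an ordering $\sigma$ of $a$ tensor factors. Call a tensor of faces *$\sigma$-special* if, in that order, there is a first factor different from $[0]$, and this factor has positive dimension and contains $0$.

A cycle in the span of the $\sigma$-special tensors is zero. Indeed, $h(y)=0*y$ contracts the chains of the simplex onto $[0]$. Write $\eta\epsilon$ for the projection onto $[0]$. The contraction
$$\sum_i(\eta\epsilon)^{\otimes i}\otimes h\otimes1^{\otimes(a-i-1)},$$
taken in the order $\sigma$, kills every special tensor. A cycle of positive degree is the boundary of its image under this contraction.

Next let $w=(\sigma_0,\dots,\sigma_d)\in\mathcal E(a)$, and let $y$ be a positive-dimensional face containing $0$. We claim that $w(y)$ is a combination of $\sigma_0$-special tensors. For $d=0$ this is the Alexander–Whitney formula.

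For $d>0$, the coaction is table reduction followed by interval cuts [BF]. Each surjection in the table reduction begins with $\sigma_0(1),\dots,\sigma_0(j)$, where the first $j-1$ values never recur and the last one does. If one of the first $j-1$ intervals has positive length, the first such interval makes the tensor special. Otherwise those factors are all $[0]$, and factor $\sigma_0(j)$ starts at $0$ and lists at least two vertices. The tensor is then special or zero. This proves the claim.

Now consider the chain map
$$w\otimes c\otimes y\longmapsto \kappa^{\otimes a}w(c\otimes y)-w(\kappa(c\otimes y)).$$
It vanishes for $c=\mathbf 0,\mathbf 1$ by naturality. For $c=e$, induction on total degree shows that its value is a cycle. The second term is a combination of $\sigma_0$-special tensors by the claim. The first is obtained by applying $\kappa$ factorwise to
$$\sum_i\pm(\sigma_0,\dots,\sigma_i)(e)\otimes(\sigma_i,\dots,\sigma_d)(y).$$
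By the claim for $e$ and the definition of $\kappa$, it too is such a combination. The cycle is therefore zero. ∎

Consequently the following are maps of $\mathcal E$-coalgebras:

- the map $\min:I\otimes I\to I$, which is $\kappa$ followed by the codegeneracy $s^0$;
- the surjections $\pi_m:I^{\otimes m}\to C(\Delta^m)$ given by $\pi_0=1$ and $\pi_m=\kappa(1\otimes\pi_{m-1})$.

### 2.2. The cobar construction

We use Baues's cubical description of the cobar construction. Let $X$ be reduced and $x\in X_{m+1}$. Put $\langle x\rangle=[x]$ if $m>0$, and $\langle x\rangle=1+[x]$ if $m=0$. Then
$$d\langle x\rangle=\sum_{i=1}^m(-1)^{i-1}\bigl(\langle d_ix\rangle-\langle x_{0\dots i}\rangle\langle x_{i\dots m+1}\rangle\bigr).$$

Define $\phi_x:I^{\otimes m}\to\Omega C(X)$ on a basis tensor $t_1\otimes\dots\otimes t_m$ as follows. Delete the vertices $i$ with $t_i=\mathbf 1$, cut $x$ at the vertices with $t_i=\mathbf 0$, and multiply the classes $\langle-\rangle$ of the pieces. The displayed formula shows that $\phi_x$ is a chain map.

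**Proposition 2.2.** *There is a unique $\mathcal E$-bialgebra structure on the dg algebra $\Omega C(X)$ for which every $\phi_x$ is a map of $\mathcal E$-coalgebras. It is natural and extends Baues's diagonal.*

*Proof.* The maps $\phi_x$ satisfy the following relations.

1. Setting $t_i=\mathbf 1$ gives $\phi_{d_ix}$.
2. Setting $t_i=\mathbf 0$ gives $\phi_{x_{0\dots i}}\cdot\phi_{x_{i\dots m+1}}$.
3. For $y\in X_m$ with $m\ge1$, we have $\phi_{s_jy}=\phi_y\gamma_j$. Here $\gamma_0$ and $\gamma_m$ apply $\epsilon$ to the first and last factor respectively. The other $\gamma_j$ apply $\min$ to factors $j,j+1$.
4. The degenerate edge gives the unit.

For (3), note that a degenerate piece contributes $1$ if it is an edge and $0$ otherwise.

Take the tensor algebra on $\bigoplus_x I^{\otimes(\dim x-1)}$, an $\mathcal E$-bialgebra, and impose these relations. Each relation equates two maps of $\mathcal E$-coalgebras. Colimits of coalgebras are computed in complexes, so the quotient is an $\mathcal E$-bialgebra.

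The quotient is generated by the top cells for nondegenerate $x$. These map to the free generators $\langle x\rangle$ of $\Omega C(X)$, so the quotient is $\Omega C(X)$. Uniqueness and naturality follow. The degree-zero binary cooperation is the Serre diagonal on each cube, which is Baues's diagonal. ∎

Let $x\in K_m$. We claim that
$$\phi_{(1,x)}=\alpha\,x_*\,\pi_m.\tag{2.1}$$
Given a basis tensor $t$, let $i$ be the first index with $t_i=\mathbf 0$, or $m+1$ if there is none. By its recursive definition, $\pi_m(t)$ is $\prod_{j>i}\epsilon(t_j)$ times the face $y$ with vertices
$$\{j-1:j<i,\ t_j=e\}\cup\{i-1\}.$$
On the left of (2.1), the first piece contributes $\langle(1,x_*y)\rangle=\alpha(x_*y)$. The later pieces lie in the collapsed face and contribute $\prod_{j>i}\epsilon(t_j)$. This proves (2.1).

Since $\pi_m$ is a surjective map of $\mathcal E$-coalgebras, $\alpha$ commutes with every cooperation on $x$. Its multiplicative extension is bijective, so it is an isomorphism of $\mathcal E$-bialgebras.

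### 2.3. Comparison with the James construction

For a space $J$, let $Q(J)$ be the colimit of the complexes $I^{\otimes m}$ over singular cubes $[0,1]^m\to J$. The morphisms of cubes are generated by faces, projections, and the minimum of adjacent coordinates. Thus $Q(J)$ is the cubical singular complex modulo degeneracies and these connections. It computes singular homology [BGJW, MR]. By §2.1 it is an $\mathcal E$-coalgebra, and the cross product respects this structure.

Write $|\Delta^m|=\{1\ge s_1\ge\dots\ge s_m\ge0\}$ and set
$$c_m(t)=(t_1,\min(t_1,t_2),\dots,\min(t_1,\dots,t_m)).$$
Define $\Phi:C(K)\to Q(|K|)$ by $\Phi(x)=|x|c_m$. If $x$ is degenerate, this cube factors through a projection or a connection, so $\Phi$ is well defined.

Setting $t_i=1$ in $c_m$ gives $d^{i-1}c_{m-1}$. Setting $t_i=0$ gives $c_{i-1}$ on the front face, independently of later coordinates. Hence the map $I^{\otimes m}\to Q(|K|)$ associated with $|x|c_m$ is $\Phi x_*\pi_m$. As before, $\Phi$ is a map of $\mathcal E$-coalgebras.

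Its multiplicative extension $T\tilde C(K)\to Q(J_1|K|)$ sends each cell of the James construction to a relative cycle representing that cell. Comparing skeletal filtrations shows that it is a quasi-isomorphism. This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Natural choices

On $r$-reduced simplicial sets, $K\mapsto K_{a_1}\times\dots\times K_{a_l}$ is represented by $\bigvee_i\Delta^{a_i}/\mathrm{sk}_r$. Normalization makes $C_{a_1}(K)\otimes\dots\otimes C_{a_l}(K)$ a natural retract of the free module on this set.

By Yoneda's lemma, sums of such functors are *projective*: natural linear maps from them lift through natural surjections. In each degree, the generators of $M^n(K)$ form such a sum.

We also use the following elementary fact.

**(L)** Let $F\to F'$ be a surjective quasi-isomorphism. If a cycle $z\in F$ maps to $dy'$, then $y'$ has a lift $y$ with $dy=z$. If the data depend naturally and linearly on a projective functor, $y$ can be chosen in the same way.

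### 3.2. The comparison map

We use Milgram's theorem [Mi, §§5–7]; see also [CM, §6.4]. For reduced $K$, it gives a CW monoid $J=J_n|K|$ with cellular multiplication, natural in $K$ through cellular maps, and equivalent as an H-space to $\Omega^n\Sigma^n|K|$. Its cellular chain algebra is naturally $M^n(K)$. The James submonoid corresponds to $M^1(K)$.

Put $R=M^n(K)$, $R'=M^1(K)$ and $Q=Q(J)$. As a graded algebra, $R$ is the free product $R'\sqcup T(W)$, where $W$ consists of the generators with at least two letters.

We extend $\Phi:R'\to Q$ by induction on degree. We require each element of degree $j$ to map to a representing relative cycle of the pair of skeleta $(J^j,J^{j-1})$.

For $w\in W_j$, choose such a representative $c(w)$ naturally. The cycle $dc(w)-\Phi(dw)$ has zero class in $H_{j-1}(J^{j-1},J^{j-2})$. Since $H_{j-1}(J^{j-2})=0$, it bounds in $J^{j-1}$. Subtract a natural bounding chain from $c(w)$ to define $\Phi(w)$. The requirement passes to products. We obtain a natural quasi-isomorphism of dg algebras $\Phi:R\to Q$.

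Form the relative mapping cylinder, as in [BL]:
$$Z=Q\sqcup T(W\oplus sW).$$
Let $i:R\to Z$ be the algebra map equal to $\Phi$ on $R'$ and to the inclusion on $W$. Let $S$ be the $(i,\Phi)$-derivation with $S(R')=0$ and $S(w)=sw$. The differential makes $i$ a chain map and satisfies
$$d(sw)=i(w)-b(w),\qquad b(w)=\Phi(w)+S(dw).$$
A triangular change of generators gives $Z=Q\sqcup T(sW\oplus d\,sW)$, so $Q\to Z$ is a quasi-isomorphism. Since $S$ is a homotopy between $i$ and $\Phi$, the map $i$ is one too.

### 3.3. Transfer

Form the Boardman–Vogt resolution [BM] of $\mathcal E$ in dg coalgebras, using the interval $I$. This gives a quasi-isomorphism of Hopf operads $\mathcal P\to\mathcal E$. We have $\mathcal P(1)=k$, and $\mathcal P$ is free as a graded operad on free symmetric-group modules in arities $\ge2$.

Let $\mathcal D(a)\subset\mathcal P(a)$ be the decomposable operations. They form a dg subcoalgebra and, degreewise, a free $k[\Sigma_a]$-summand. For a dg algebra $A$, consider the convolution algebras
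$$F(A)=\operatorname{Hom}_{\Sigma_a}(\mathcal P(a),A^{\otimes a}),\qquad F'(A)=\operatorname{Hom}_{\Sigma_a}(\mathcal D(a),A^{\otimes a}).$$
Restriction $F(A)\to F'(A)$ is surjective. Both functors send $i$ to a quasi-isomorphism, since $R$ and $Z$ are nonnegatively graded and free over $k$.

A multiplicative coaction in arities $<a$ determines a dg algebra map $\lambda':A\to F'(A)$. Extending the coaction to arity $a$ means lifting $\lambda'$ to a dg algebra map $\lambda:A\to F(A)$.

The coactions on $R'$ and $Q$ are given, and they are compatible by Theorem A. We construct those on $R$ and $Z$ by induction on $a$, and then on the degree of $w\in W$. We need lifts $u\in F(R)$ and $v\in F(Z)$ of $\lambda'_R(w)$ and $\lambda'_Z(sw)$ such that
$$(du,\ i_*u-dv)=(\lambda_R(dw),\ \lambda_Z(b(w))).$$

The left side is the differential in the shifted mapping cone of $F(i)$. The right side is already defined. It is a cycle because $db(w)=i(dw)$, and it lies over the differential of $(\lambda'_R(w),\lambda'_Z(sw))$. The cones of $F(i)$ and $F'(i)$ are acyclic, so (L) gives a natural solution.

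Set $\lambda_R(w)=u$, $\lambda_Z(iw)=i_*u$ and $\lambda_Z(sw)=v$. This completes the induction. The structure on $R'$ is unchanged, so $\alpha$ is strict. ∎

## 4. From simplicial sets to divided powers

In §§4–5, $k$ is an algebraically closed field of characteristic $p>0$, and $n\ge2$.

Fix an even integer $\nu>r$. Let $K_\nu$ be the standard simplicial $K(\mathbb Z,\nu)$, with fundamental cocycle $u$. Every power of $u$ is nonzero in cohomology, as one sees by pulling back to $\mathbb{CP}^\infty$. Let $t\in H^\nu(M^n(K_\nu))$ be represented by $u$ composed with the projection onto the one-letter part.

**Theorem 4.1.** *There is no bialgebra diagonal $\psi$ on $M^n(K)$, natural in $r$-reduced $K$, such that*

- **(a)** *$\psi_*\alpha_*(z)$ is symmetric for every $z\in H_*(K_\nu)$;*
- **(b)** *$\alpha^*(t^q)\ne0$ for every power $q$ of $p$, with products defined by $\psi$.*

Suppose that such a $\psi$ exists. We transport it to a small algebraic example here, and derive a contradiction in §5.

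### 4.1. Extending natural operations

Write $\mathsf N$ for normalization and $\Gamma$ for its Dold–Kan inverse. Let $Y$ be a simplicial cocommutative coalgebra with $Y_i=k$ for $i\le r$.

**Lemma 4.2.** *The diagonal $\psi$ induces a bialgebra diagonal on $M^n(\mathsf N_{>0}Y)$, natural in $Y$. It preserves any weight grading of the simplicial coalgebra $Y$.*

*Proof.* By the representability in §3.1, every natural linear map
$$k[K_{a_1}\times\dots\times K_{a_l}]\longrightarrow k[K_{b_1}\times\dots\times K_{b_m}]$$
is uniquely a linear combination of natural maps of sets.

Apply these set maps to the $r$-reduced simplicial sets $\operatorname{Hom}_{\mathrm{coalg}}(D,Y_\bullet)$, with $D$ ranging over cocommutative coalgebras. Tensor product is the categorical product of cocommutative coalgebras. Yoneda's lemma and linear extension therefore give maps
$$Y_{a_1}\otimes\dots\otimes Y_{a_l}\longrightarrow Y_{b_1}\otimes\dots\otimes Y_{b_m}.$$
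This procedure respects sums, composition, tensor products and permutations. The resulting maps are built from coproducts, counits, the base point, permutations and simplicial operators, so they preserve weights.

The normalization idempotents are combinations of simplicial operators. The procedure therefore applies to finite sums of tensor products of the functors $C_a$, replacing $C_a(K)$ by $\mathsf N_aY$. Each degree of $M^n(K)^{\otimes j}$ is such a sum. Thus $\psi$ and all the bialgebra identities carry over. ∎

Let $V_x$ have basis $x_1,x_2,\dots$ and zero differential, with $x_m$ of weight $m$ and degree $m\nu$. Give $k\oplus V_x$ the coproduct
$$\Delta x_m=\sum_i x_i\otimes x_{m-i},\qquad x_0=1.$$
Take two more copies $V_y,V_z$. For a set $S\subset\{x,y,z\}$ of *colours*, let $V_S$ be the corresponding direct sum.

The shuffle map is associative, unital and symmetric. It therefore makes $\Gamma(k\oplus V_S)$ a simplicial cocommutative coalgebra. Lemma 4.2 gives:

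**(I)** *The algebra $R=M^n(V_x\oplus V_y\oplus V_z)$ has a weight-preserving bialgebra diagonal, and each $M^n(V_S)$ is a sub-bialgebra.*

### 4.2. The first three layers of $R$

Define *excess* to be total degree minus the sum of the degrees of the letters. Let $R_j$ be the part of excess $j$. The differential lowers excess by one. The diagonal preserves it, since it preserves degree and weight.

If $v\in M^{n-1}(sV)$ has $l$ letters and excess $j$, then $[v]$ has excess $j+l-1$. It follows by induction that $R_0$ is the tensor algebra on the letters. It also follows that $R_1$ is the free $R_0$-bimodule on the elements $e(a,b)=[sa\,sb]$, for basis letters $a,b$. The cobar formula gives
$$de(a,b)=ba-ab,\qquad d[sa\,sb\,sc]=[e(a,b),c]-[e(a,c),b]+[e(b,c),a],\tag{4.1}$$
where brackets containing a comma are commutators.

In particular, $\Lambda_x=k[x_1,x_2,\dots]$ is a quotient bialgebra of $M^n(V_x)$. Let $\xi$ be the functional on $\Lambda_x$ dual to $x_1$. We next prove:

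**(II)** *The bialgebra $\Lambda_x$ is cocommutative, and $\xi^q(x_q)\ne0$ for every power $q$ of $p$. The same holds for the other colours.*

**Lemma 4.3.** *Let $\theta:C_{m\nu}\to C_{m_1\nu}\otimes\dots\otimes C_{m_l\nu}$ be natural on $r$-reduced simplicial sets, with $m=\sum m_i$. Suppose its extension to $\Gamma(k\oplus V_x)$ sends $x_m$ to $c\,x_{m_1}\otimes\dots\otimes x_{m_l}$. Then, on $K_\nu$, the cochain $(u^{m_1}\otimes\dots\otimes u^{m_l})\theta$ differs from $cu^m$ by a coboundary.*

*Proof.* Put $L=\Gamma(kx_1)=K_\nu\otimes_{\mathbb Z}k$. There are simplicial linear maps
$$\rho_m:k[K_\nu]\to L^{\otimes m},\quad v\mapsto v^{\otimes m},\qquad\text{and}\qquad j_m:\Gamma(kx_m)\to L^{\otimes m},$$
where $j_m$ is a component of the iterated coproduct.

Let $\omega_m$ be the functional on $(L^{\otimes m})_{m\nu}$ given by the iterated Alexander–Whitney map to $(\mathsf N_\nu L)^{\otimes m}=k$. Then $\omega_m\rho_m=u^m$. Also $\omega_mj_m(x_m)=1$, because Alexander–Whitney is left inverse to the shuffle map.

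Represent $\theta$ by $\sum_\beta c_\beta(\varphi_{\beta1},\dots,\varphi_{\beta l})$, where the $\varphi_{\beta i}$ are simplicial operators. Restrict the functional
$$\omega=\sum_\beta c_\beta\,(\omega_{m_1}\varphi_{\beta1})\otimes\dots\otimes(\omega_{m_l}\varphi_{\beta l})$$
to the natural summand $\mathsf N_{m\nu}(L^{\otimes m})$. Its pullback along $\rho_m$ is the cochain in the statement. By coassociativity, $\omega j_m(x_m)=c$.

Now $L^{\otimes m}$ is a quotient of $k[(\Delta^\nu)^m]$, so its normalization vanishes above degree $m\nu$. Hence $\omega$ is a cocycle. By the Eilenberg–Zilber theorem, the cohomology in this degree is spanned by $\omega_m$. Evaluating on the cycle $j_m(x_m)$ shows that $\omega$ is cohomologous to $c\omega_m$. Pull back along $\rho_m$. ∎

*Proof of (II).* The cocycles $u^m$ define a chain map $\tilde C(K_\nu)\to V_x$, and hence a dg algebra map $\rho:M^n(K_\nu)\to\Lambda_x$. Apply Lemma 4.3 to the components of the iterated diagonal $\psi^{(l)}$ with $l$ outputs. For each cycle $z$ of degree $m\nu$, we obtain
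$$\rho^{\otimes l}\psi^{(l)}\alpha(z)=u^m(z)\,\psi^{(l)}(x_m)\quad\text{in }\Lambda_x^{\otimes l}.$$
Choose $z$ with $u^m(z)=1$ and take $l=2$. Condition (a) shows that $\psi(x_m)$ is symmetric. Taking $l=m=q$ and applying $\xi^{\otimes q}$ gives $\alpha^*(t^q)=\xi^q(x_q)u^q$. Condition (b) now gives $\xi^q(x_q)\ne0$. The other colours follow by naturality. ∎

## 5. The obstruction

We show that (I) and (II) are contradictory.

The second formula in (4.1) is the boundary of a hexagon. The guiding idea, familiar from path homology of digraphs [GLMY], is that associativity forces a one-form to be closed once it is additive on paths of length two. We construct such a form that does not vanish on the hexagon.

### 5.1. Three derivations

Write $R_1=U_0\oplus U_1\oplus U_2\oplus U_3$. Here $U_0$ is the sub-bimodule generated by the $e(a,b)$ whose letters have the same colour. The summands $U_1,U_2,U_3$ correspond to the colour pairs $\{x,y\},\{y,z\},\{z,x\}$. By (I) and multiplicativity, $U_0$ and each $U_0+U_i$ are $R_0$-sub-bicomodules.

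The quotient bialgebra
$$G=R_0/dU_0=\Lambda_x\sqcup\Lambda_y\sqcup\Lambda_z$$
is cocommutative by (II).

Each weight of $R$ is finite-dimensional. Let $A$ be its weightwise dual, graded by excess, with $df=f\circ d$ and $(fg)(v)=\sum f(v_{(1)})g(v_{(2)})$. This is an associative unital dg algebra. The weightwise dual $B$ of $G$ is a commutative subalgebra of $A^0$.

The annihilator of $U_0$ in $A^1$ is a direct sum of $A^0$-bimodules $A_1\oplus A_2\oplus A_3$, where $A_i$ consists of the functionals supported on $U_i$. It contains $dB$. Thus
$$d|_B=d_1+d_2+d_3$$
for derivations $d_i:B\to A_i$.

On $B\otimes B$ define
$$\mu_i(f\otimes g)=f\,d_ig,\qquad \mu=\mu_1+\mu_2+\mu_3.$$
Let $\mathfrak I$ be the kernel of multiplication $B\otimes B\to B$. The restriction of $\mu_i$ to $\mathfrak I$ is a bimodule map. Hence
$$\mathfrak J_i=\mathfrak I\cap\ker\mu_i$$
is an ideal of $B\otimes B$.

### 5.2. Equations for the ideals $\mathfrak J_i$

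Map $G$ to $k\langle x,y,z\rangle$ by sending $x_1,y_1,z_1$ to $x,y,z$ and the other letters to zero. For a word $w$, let $f_w\in B$ be the coefficient of $w$. The coproduct of $B$ satisfies
$$\Delta f_w=\sum_{w=w'w''}f_{w'}\otimes f_{w''}.\tag{5.1}$$

Let $\mathsf T$ be $k\langle x,y,z\rangle$ modulo words of length at least five. Write $c_w$ for the coefficient of $w$ in $c\in\mathsf T$. Put
$$\mathbf m=\sum_w f_w\,w\in B\otimes\mathsf T,\qquad \mathbf r=\mathbf m_2\mathbf m_1^{-1}\in(B\otimes B)\otimes\mathsf T,$$
where the subscripts specify the copy of $B$. A polynomial function $P$ on the vector space $\mathsf T$ then gives an element $P(\mathbf r)\in B\otimes B$.

Let $\mathcal C_1\subset\mathsf T$ be the set of elements
$$g\,(1+a[x,y]+h)\,g^{-1},\tag{5.2}$$
where $a\in k$, the element $g$ has constant term $1$, and $h$ is a combination of words of length $\ge3$ in $x,y$ alone. Define $\mathcal C_2$ and $\mathcal C_3$ by the cyclic substitution $x\to y\to z\to x$. Each $\mathcal C_i$ contains $1$.

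**Lemma 5.1.** *If a polynomial $P$ vanishes on $\mathcal C_i$, then $P(\mathbf r)\in\mathfrak J_i$.*

*Proof.* Since $P(1)=0$, we have $P(\mathbf r)\in\mathfrak I$. By symmetry take $i=1$.

Use primes for the objects built from the sub-bialgebra $M^n(V_x\oplus V_y)$. In particular, $\mu'(f\otimes g)=f\,dg$ and $\mathfrak J'=\mathfrak I'\cap\ker\mu'$. The functions
$$f_x,\quad f_y,\quad f_{xx},\quad f_{yy},\quad f_{xy}+f_{yx}$$
vanish on the commutator ideal, so they are cocycles. For each of them, $1\otimes f-f\otimes1\in\mathfrak J'$. Modulo $\mathfrak J'$, the element $\mathbf r'$ therefore has the form $1+a[x,y]+h$, with $h$ supported on words of length $\ge3$ in $x,y$.

Since $G$ is cocommutative, the map $G\otimes G'\otimes G'\otimes G\to G\otimes G$ given by
$$g\otimes v\otimes w\otimes\bar g\longmapsto\sum g_{(1)}v\bar g_{(1)}\otimes g_{(2)}w\bar g_{(2)}$$
is a coalgebra map. Its dual is an algebra map
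$$\chi:B\otimes B\to B\otimes(B'\otimes B')\otimes B.$$
Let $\mathbf g,\bar{\mathbf g}$ be the copies of $\mathbf m$ in the outer factors. By (5.1), $\chi(\mathbf m_j)=\mathbf g\,\mathbf m'_j\,\bar{\mathbf g}$. Thus $\chi(\mathbf r)=\mathbf g\,\mathbf r'\,\mathbf g^{-1}$.

Because $k$ is infinite, the vanishing of $P$ on (5.2) is a polynomial identity. It holds over every commutative $k$-algebra. Consequently
$$\chi(P(\mathbf r))\in B\otimes\mathfrak J'\otimes B.$$

For $g,\bar g\in R_0$, $e\in R'_1$ and $H\in B\otimes B$, multiplicativity of $\psi$ gives
$$\mu(H)(ge\bar g)=\bigl((1\otimes\mu'\otimes1)\chi(H)\bigr)(g\otimes e\otimes\bar g).$$
So $\mu(P(\mathbf r))$ vanishes on $U_1$. This says that $\mu_1(P(\mathbf r))=0$. ∎

### 5.3. A polynomial additive on products of two elements

**Lemma 5.2.** *There are a power $q$ of $p$ and a polynomial $P$ on $\mathsf T$ such that*

1. *$P(c)=c_{zxy}^{\,q}$ on $\mathcal C_1$, and $P=0$ on $\mathcal C_2\cup\mathcal C_3$;*
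2. *$P(c'c)=P(c')+P(c)$ for all $c,c'\in\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$.*

*Proof.* Put $a_1(c)=c_{xy}$, $a_2(c)=c_{yz}$ and $a_3(c)=c_{zx}$. Let $\ell(c)$ be the part of $c$ containing each of $x,y,z$ exactly once. Set
$$L_1=[z,[x,y]],\qquad L_2=[x,[y,z]],\qquad L_3=[y,[z,x]].$$
Any two of the $L_i$ are linearly independent.

For $c$ as in (5.2), put $b=g_z$. Then $a_1(c)=a$, $a_2(c)=a_3(c)=0$, and
$$\ell(c)=abL_1,\qquad c_{zxy}=ab.$$
Since $(g^{-1})_{zz}=b^2-g_{zz}$, both linear forms
$$w_{12}(c)=c_{zzxy}-c_{yxzz},\qquad w_{13}(c)=c_{xyzz}-c_{zzyx}$$
take the value $ab^2$.

The form $w_{12}$ vanishes on $\mathcal C_2$. Indeed, its two words have no consecutive subword $yz$ or $zy$, and none of length $\ge3$ in $y,z$ alone. Likewise $w_{13}$ vanishes on $\mathcal C_3$. Cyclic substitution defines $w_{ij}$ for all $i\ne j$.

Elements of the $\mathcal C_i$ have no linear terms and no terms $xx$, $yy$ or $zz$. Hence $a_i$, $\ell$ and $w_{ij}$ are additive on products of two such elements.

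For $S\subset\{1,2,3\}$ with one or two elements, define a Zariski closed set $F_S\subset\mathsf T$ by these conditions:

- $a_i=0$ for $i\notin S$;
- $\ell$ lies in the span of the $L_i$ with $i\in S$, say $\ell=\sum_{i\in S}\lambda_i^SL_i$;
- if $S=\{i,j\}$ with $i\ne j$, then $(\lambda_i^S)^2=a_iw_{ij}$ and $(\lambda_j^S)^2=a_jw_{ji}$.

Put $\lambda_i^S=0$ for $i\notin S$. Each $\lambda_i^S$ is the restriction of a linear function.

The calculations above show that $\mathcal C_j\mathcal C_i\subset F_{\{i,j\}}$, including when $i=j$. They also give the vector identity
$$\lambda^{\{i,j\}}(c'c)=\lambda^{\{j\}}(c')+\lambda^{\{i\}}(c)\qquad(c\in\mathcal C_i,\ c'\in\mathcal C_j).\tag{5.3}$$

We claim that $\lambda^S=\lambda^{S'}$ at every point of $F_S\cap F_{S'}$. If $|S\cup S'|\le2$, this follows from linear independence. Otherwise we may assume $|S|=2$. For $i\in S\setminus S'$ we have $a_i=0$, so the quadratic equation gives $\lambda_i^S=0$. Both vectors are then supported in $S'$, and independence applies again.

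In characteristic $p$, polynomials agreeing pointwise on overlaps can be glued after taking a $p$-power. To see this, suppose $P_1=P_2$ on the intersection of closed sets $F_1,F_2$. The Nullstellensatz gives a $p$-power $q$ with
$$P_1^q-P_2^q=N_1-N_2,\qquad N_i|_{F_i}=0.$$
Then $P_1^q-N_1=P_2^q-N_2$ glues the two powers. Induction handles finitely many closed sets.

We obtain $P$ and $q$ with $P=(\lambda_1^S)^q$ on every $F_S$. Property (1) follows from $\mathcal C_i\subset F_{\{i\}}$. Property (2) follows from (5.3) and additivity of the $q$th power. ∎

### 5.4. The contradiction

Let $H=P(\mathbf r)$, with $P$ from Lemma 5.2.

**The form $\mu(H)$ is closed.** In $B^{\otimes3}$ put
$$\partial H=H_{23}-H_{13}+H_{12},$$
where subscripts specify the tensor factors. Since $\mathbf r_{13}=\mathbf r_{23}\mathbf r_{12}$, this is the value at $(\mathbf r_{12},\mathbf r_{23})$ of the polynomial
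$$D(c,c')=P(c')-P(c'c)+P(c).$$

Fix $i,j$. Let $O$ be the ring of polynomial functions on $\mathsf T$. Let $\mathfrak a_i\subset\mathfrak m\subset O$ be the vanishing ideals of $\mathcal C_i$ and of the point $1$. Since $D$ vanishes on $\mathcal C_i\times\mathcal C_j$, it lies in $\mathfrak a_i\otimes O+O\otimes\mathfrak a_j$. It also vanishes when either argument is $1$. Applying $F\mapsto F-F(1)$ in both factors gives
$$D\in\mathfrak a_i\otimes\mathfrak m+\mathfrak m\otimes\mathfrak a_j.$$
By Lemma 5.1, $\partial H$ is therefore a sum of products $H'_{12}H''_{23}$, where $H',H''\in\mathfrak I$ and either $H'\in\mathfrak J_i$ or $H''\in\mathfrak J_j$.

Define $\mu_{ij}(f\otimes g\otimes h)=f\,d_ig\,d_jh$. For $H'\in\mathfrak I$, the Leibniz rule and associativity of $A$ give
$$\mu_{ij}(H'_{12}H''_{23})=\mu_i(H')\,\mu_j(H'').$$
Hence $\mu_{ij}(\partial H)=0$. On the other hand,
$$\sum_{i,j}\mu_{ij}(\partial(f\otimes g))=df\,dg=d\mu(f\otimes g).$$
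Summing over $i,j$ gives $d\mu(H)=0$.

**The form $\mu(H)$ is not closed.** Put $f=f_{zxy}$. Lemmas 5.1 and 5.2 give
$$H\in\mathfrak J_2\cap\mathfrak J_3,\qquad H\equiv\mathbf r_{zxy}^{\,q}\pmod{\mathfrak J_1}.$$
Lemma 5.1 also gives $\mathbf r_z,\mathbf r_{zx}\in\mathfrak J_1$. Comparing coefficients of $zxy$ in $\mathbf m_2=\mathbf r\mathbf m_1$, we find
$$\mathbf r_{zxy}\equiv1\otimes f-f\otimes1\pmod{\mathfrak J_1}.$$
Taking $q$th powers shows that $\mu(H)=d_1(f^q)$.

Evaluate this form on $d[sx_q\,sy_q\,sz_q]$. By (4.1), the $U_1$-component of that boundary is $[e(x_q,y_q),z_q]$. The value is therefore
$$f^q\bigl(d[e(x_q,y_q),z_q]\bigr)=f^q\bigl([z_q,[x_q,y_q]]\bigr).$$

Raise (5.1) to the $q$th power. It shows that $g\mapsto\sum_w f_w^q(g)\,w$ is an algebra map $G\to k\langle x,y,z\rangle$. By weight and (I), this map sends $x_q$ to $f_x^q(x_q)x$, and similarly for $y_q$ and $z_q$. The coefficient of $zxy$ in $[z,[x,y]]$ is $1$. Our value is thus
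$$f_x^q(x_q)\,f_y^q(y_q)\,f_z^q(z_q),$$
which is nonzero by (II).

This contradiction proves Theorem 4.1. ∎

## 6. Proofs of Theorem C and Corollary D

### Theorem C, (1) implies (2)

If $k$ is not a $\mathbb Q$-algebra, some prime $p$ is not a unit in $k$. Then $k$ maps to an algebraically closed field of characteristic $p$. Extend scalars to that field.

Condition (1) makes $\alpha_*$ a coalgebra map. Cocommutativity of $H_*(K_\nu)$ gives (a), and $\alpha^*(t^q)=u^q\ne0$ gives (b). This contradicts Theorem 4.1.

### Theorem C, (2) implies (1)

It suffices to treat $k=\mathbb Q$ and reduced $K$. In the spirit of Anick's rational strictification [An], we conjugate the primitive diagonal by an automorphism.

Put $V=\tilde C(K)$. By the Milnor–Moore and Poincaré–Birkhoff–Witt theorems, $M^{n-1}(sV)$ is naturally the symmetric coalgebra on its complex of primitives $\mathfrak g$. Write $s^{-1}\mathfrak g=V\oplus V'$, where $V'$ is the part with at least two letters. The Koszul map
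$$\varpi:M^n(V)\longrightarrow\operatorname{Sym}(V\oplus V')$$
is a natural surjective quasi-isomorphism of dg algebras. It preserves the number of letters and the primitive diagonals.

Let $\iota:C(K)\to V\subset\operatorname{Sym}(V)$ be the projection, and let $\lambda=\exp(\iota)$ be its convolution exponential. This is a natural chain map, since the series is finite in each degree. Because $H_*(K)$ is cocommutative, on homology we have
$$\Delta\exp(\iota)=\exp(\iota\otimes1+1\otimes\iota)=(\exp(\iota)\otimes\exp(\iota))\Delta.$$
Thus $\lambda_*$ is a coalgebra map.

Let $\theta$ be the dg algebra endomorphism of $\operatorname{Sym}(V\oplus V')$ equal to $\lambda$ on $V$ and to the identity on $V'$. Then $\theta-1$ raises the number of letters.

We lift $\theta$ to an endomorphism $\Theta$ of $M^n(K)$ by induction on degree. For a generator $w$ with $l$ letters, we seek $\Theta(w)=w+\delta(w)$, where $\delta(w)$ has more than $l$ letters and
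$$d\delta(w)=\Theta(dw)-dw,\qquad \varpi\delta(w)=\theta\varpi(w)-\varpi(w).$$
Fact (L), applied to the part of $\varpi$ with more than $l$ letters, gives a natural solution. The map $\Theta-1$ is nilpotent in each degree, so $\Theta$ is invertible.

Set
$$\psi=(\Theta^{-1}\otimes\Theta^{-1})\,\psi_{\mathrm{prim}}\,\Theta.$$
This is a natural bialgebra diagonal. The map $\varpi\Theta$ is a bialgebra quasi-isomorphism for $\psi$, and $\varpi\Theta\alpha=\lambda$. Hence $\psi\alpha$ and $(\alpha\otimes\alpha)\Delta$ agree on homology. Over $\mathbb Q$ they are therefore chain homotopic. ∎

### Corollary D

Suppose such a diagonal exists. Extend scalars to an algebraic closure and restrict to $X=E^2K$. This gives a natural bialgebra structure on $M^2(K)$ for $r$-reduced $K$. It satisfies (a), because the homology coalgebra of a space is cocommutative.

Under the Adams–Baues identification, the double cohomology suspension $\sigma^2$ is induced, up to sign, by the projection $\Omega\Omega C(X)\to s^{-2}\tilde C(X)$. Thus $t=\pm\sigma^2(\Sigma^2u)$.

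On mod $p$ classes of degree $\nu$, the $q$th power is given by a composite $\mathcal S$ of Steenrod operations. These commute with suspension, so
$$t^q=\mathcal St=\pm\sigma^2\Sigma^2(\mathcal Su)=\pm\sigma^2\Sigma^2(u^q).$$
Therefore $\alpha^*(t^q)=\pm u^q\ne0$. This is (b), contradicting Theorem 4.1. The integral statement follows by reduction modulo $p$. ∎
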